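\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}

\title{A Baire category proof of Lecomte's dichotomy\\ for Borel equivalence relations with $F_\sigma$ classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\G}{{\bf\Gamma}}
\newcommand{\Gd}{\check{\bf\Gamma}}
\newcommand{\Sx}{{\bf\Sigma}^0_\xi}
\newcommand{\Px}{{\bf\Pi}^0_\xi}
\newcommand{\Pe}{{\bf\Pi}^0_\eta}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Et}{\mathbb{E}^{\bf\Gamma}_3}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\maketitle

{\let\thefootnote\relax
\footnotetext{{\it Mathematics Subject Classification.} Primary: 03E15, Secondary: 54H05, 54E52}
\footnotetext{{\it Keywords and phrases.} Baire category, Borel class, Borel equivalence relation, continuous reducibility, independent set}}

\noindent{\bf Abstract.} Let $\G$ be $\Sx$ or $\Px$, with $\xi\geq 3$. Lecomte showed that, among the Borel equivalence relations with $F_\sigma$ classes which are not in $\G$, one is least for injective continuous reducibility. We give a short proof, which needs only the Louveau-Saint Raymond theorem and Baire category. It uses no effective descriptive set theory and no representation theorem for Borel sets, and it treats all the classes $\G$ at once.

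\section{Introduction}

This note concerns the position of an equivalence relation in the Borel hierarchy. Our notation is that of [K]. The {\bf non self-dual Borel classes} of {\bf rank} $\xi$ are $\Sx$ and $\Px$, and $\Gd$ denotes the class of complements of the sets in $\G$. An {\bf analytic space} is a homeomorphic copy of an analytic subset of a Polish space. Given relations $E$ on $X$ and $F$ on $Y$, we write $(X,E)\sqsubseteq_c(Y,F)$ when $E=(f\times f)^{-1}(F)$ for some continuous injection $f:X\rightarrow Y$.\bigskip

\noindent{\bf Notation.} For $\C\in\Gd(2^\omega)\setminus\G$, let $\Et$ be the equivalence relation on $\mathbb{H}:=2\times 2^\omega$ given by
$$(\varepsilon,\alpha)~\Et~(\eta,\beta)\ \Leftrightarrow\ \alpha=\beta\wedge(\varepsilon=\eta\vee\alpha\in\C).$$

Our purpose is to prove the main result of [L1], which is Theorem 1.4 there (we follow the numbering of the May 2018 version).

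\begin{thm}\label{main} (Lecomte) Fix a non self-dual Borel class $\G$ of rank at least three, and $\C\in\Gd(2^\omega)\setminus\G$. A Borel equivalence relation $E$ with $F_\sigma$ classes on an analytic space $X$ satisfies exactly one of the following:\smallskip

(a) $E\in\G(X^2)$,\smallskip

(b) $(\mathbb{H},\Et)\sqsubseteq_c(X,E)$.
\end{thm}

In [L1], the set $\C$ is moreover taken outside $\G$ in every basic clopen set, which we will not need. The proof given there rests on two Cantor-like constructions (Theorems 1.9 and 3.2 in [L1]). Both combine the Debs-Saint Raymond representation of Borel sets [D-SR] with the Gandy-Harrington topology and Louveau's topologies [Lo], and both distinguish successor from limit ranks. That proof also uses Louveau's results on Borel sets with sections of a given class, a part of the effective proof of Silver's theorem, and the Lusin-Novikov theorem. The sequel [L2] builds on [L1] to handle locally countable Borel relations. We know of no other proof of Theorem \ref{main}.\bigskip

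None of these tools appears below. Apart from basic facts about Borel sets and Baire category, we quote a single result, which [L1] also takes for granted (see page 433 in [Lo-SR], and also 28.E in [K]).

\begin{thm}\label{LSR} (Louveau-Saint Raymond) Let $3\leq\xi<\omega_1$ and $C\in\Px(2^\omega)\setminus\Sx$. Suppose that $A,B$ are disjoint analytic subsets of a Polish space, and that no $\Sx$ set contains $A$ and misses $B$. Then there is a continuous injection $f:2^\omega\rightarrow A\cup B$ with $C=f^{-1}(A)$.
\end{thm}

The $\G$ subsets of a subspace are the traces of the $\G$ subsets of the whole space. Taking $B:=Y\setminus A$, and passing to complements if $\G=\Px$, we get the form that we will use.\bigskip

\noindent $(*)$ {\it If $\G$ has rank at least three, $C\in\Gd(2^\omega)\setminus\G$, $Y$ is an analytic space and $A\subseteq Y$ is Borel and not in $\G(Y)$, then $C=f^{-1}(A)$ for some continuous injection $f:2^\omega\rightarrow Y$.}\bigskip

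This statement gives no control on how two different values of $f$ are related, and obtaining such control is the difficulty in Theorem \ref{main}. The next result provides it. We write $R_y:=\{y'\mid(y,y')\in R\}$ for the {\bf vertical section} of $R$ at $y$.

\begin{thm}\label{indep} Let $\G$ and $\C$ be as in Theorem \ref{main}, $Y$ be an analytic space, $A\subseteq Y$ be Borel and not in $\G(Y)$, and $R$ be a Borel relation on $Y$. Assume that $R_y$ and $R_y\cap A$ are $F_\sigma$ in $Y$, for every $y\in Y$. Then there is a continuous injection $f:2^\omega\rightarrow Y$ such that $\C=f^{-1}(A)$, and $\big(f(\alpha),f(\beta)\big)\notin R$ whenever $\alpha\neq\beta$.
\end{thm}

Theorem \ref{main} is the case where $Y$ is the complement of the diagonal in $X^2$, $A=E\cap Y$, and $R$ relates two pairs when they meet a common $E$-class.\bigskip

The idea of the proof is to ask for independence only at almost every point. We first use $(*)$ to embed in $Y$ a product $2^\omega\times W$, in such a way that the sections of $R$ are meager in each fiber $\{\alpha\}\times W$. On the graph of a generic continuous $g:2^\omega\rightarrow W$, almost every point is then related to no other point. Here ``almost every'' refers to a notion of category for which discarding a meager set cannot bring $A$ into $\G$. A second use of $(*)$ finishes the proof.\bigskip

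Each of these steps has a precedent. The notion of category is a version of M\'atrai's topological Hurewicz test pairs (see [M], and also Section 2 in [L-Z]). Lemma \ref{test} is essentially his, and we include a full proof. The extra factor $W$ is inspired by Harrington's trick for making Wadge reductions injective (see [St]). Choosing the Cantor set generically is the idea of the usual proof of the Mycielski-Kuratowski theorem (19.1 in [K]). Finally, it was Lecomte who approached Theorem \ref{main} through a version of that theorem preserving $\C$. Our contribution is the way these ideas are combined to prove Theorem \ref{indep}.\bigskip

Section 2 contains two lemmas on category. Theorem \ref{indep} is proved in Section 3, and Theorem \ref{main} in Section 4.

\section{Two facts about Baire category}

Recall that analytic sets have the Baire property (21.6 in [K]). The Kuratowski-Ulam theorem (8.41 in [K]) says that a set with the Baire property in a product of two Polish spaces is meager (resp., comeager) exactly when comeager many of its sections are. This holds for vertical and for horizontal sections.

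\subsection{A test for the Borel classes}

\begin{lem}\label{test} For each $1\leq\xi<\omega_1$, there are $P\in\Px(2^\omega)$, nonempty Polish spaces $M,L$, and continuous maps $\mu:M\rightarrow P$ and $\lambda:L\rightarrow\neg P$ such that, for every $F\in\Px(2^\omega)$,
$$\lambda^{-1}(F)\mbox{ is comeager in }L\ \Rightarrow\ \mu^{-1}(F)\mbox{ is comeager in }M.$$
\end{lem}

\noindent{\bf Proof.} We argue by induction. For $\xi=1$, let $M:=P:=\{0^\infty\}$, $L:=\neg P$, and $\mu,\lambda$ be the inclusions. A closed set which is comeager in $L$ is all of $2^\omega$.\bigskip

For $\xi\geq 2$, let $(\xi_n)_{n\in\omega}$ list the ordinals in $[1,\xi)$, each of them infinitely often, and let $P_n,M_n,L_n,\mu_n,\lambda_n$ be given by the lemma for $\xi_n$. We work in $(2^\omega)^\omega$, which is homeomorphic to $2^\omega$. Put
$$P:=\prod_n\neg P_n,\qquad M:=\prod_nL_n,\qquad L:=\bigoplus_k\Big(M_k\times\prod_{n\neq k}L_n\Big),$$
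where $\bigoplus$ is the topological sum. The set $P$ is $\Px$. The map $\mu$ applies $\lambda_n$ to the $n$-th coordinate, for every $n$. On the $k$-th summand of $L$, the map $\lambda$ does the same, except that it applies $\mu_k$ to the $k$-th coordinate. Thus $\mu$ takes its values in $P$, and $\lambda$ in $\neg P$.\bigskip

Suppose that $F$ is $\Px$ and $\mu^{-1}(F)$ is not comeager. Then there are $1\leq\eta<\xi$ and a $\Pe$ set $H\subseteq\neg F$ such that $\mu^{-1}(H)$ is not meager. So $\mu^{-1}(H)$ is comeager in some nonempty basic open set $\prod_nU_n$. Choose $k$ with $U_k=L_k$ and $\xi_k=\eta$, and put $U:=\prod_{n\neq k}U_n$. For $z\in U$, let $H(z)\in\Pe(2^\omega)$ be the section of $H$ obtained by giving the value $\lambda_n(z_n)$ to each coordinate $n\neq k$.

By the Kuratowski-Ulam theorem, for comeager many $z\in U$ the set $\lambda_k^{-1}\big(H(z)\big)$ is comeager in $L_k$. For these $z$, the set $\mu_k^{-1}\big(H(z)\big)$ is comeager in $M_k$, by the induction hypothesis. By the Kuratowski-Ulam theorem again, $\lambda^{-1}(H)$ is comeager in the nonempty open subset $M_k\times U$ of $L$. Hence $\lambda^{-1}(F)$ is not comeager.\hfill$\square$

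\begin{cor}\label{robust} For each non self-dual Borel class $\G$, there are $P\in\Gd(2^\omega)$, a Polish space $Z$ and a continuous map $\pi:Z\rightarrow 2^\omega$ such that $P\cap\pi[G]\notin\G(\pi[G])$ for every comeager $G\subseteq Z$. In particular, $P\notin\G$.
\end{cor}

\noindent{\bf Proof.} Passing to complements, we may assume that $\G=\Sx$. With the notation of Lemma \ref{test}, let $Z:=M\oplus L$, and let $\pi$ be $\mu$ on $M$ and $\lambda$ on $L$. If the conclusion fails for $G$, then some $\Px$ set $F$ contains $\lambda[G\cap L]$ and misses $\mu[G\cap M]$. Then $\lambda^{-1}(F)$ is comeager and $\mu^{-1}(F)$ is meager, which contradicts the lemma.\hfill$\square$

\subsection{Generic graphs}

\noindent{\bf Notation.} Let $W:=2^\omega\times 2^\omega$, with a compatible metric $d$. If $K\subseteq 2^\omega$ is clopen and nonempty, then $\mathcal{C}(K,W)$ is the Polish space of continuous maps from $K$ into $W$, with the uniform metric.\bigskip

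The following fact is standard.

\begin{lem}\label{graph} If $F\subseteq K\times W$ is $F_\sigma$ with meager vertical sections, then the graph of $g$ misses $F$ for comeager many $g\in\mathcal{C}(K,W)$.
\end{lem}

\noindent{\bf Proof.} We may assume that $F$ is closed. By compactness, the set of maps whose graph misses $F$ is open. To see that it is dense, fix $g$ and $r>0$. For each $\alpha\in K$, pick $w_\alpha\notin F_\alpha$ with $d\big(w_\alpha,g(\alpha)\big)<r$. There is a clopen neighborhood $V_\alpha$ of $\alpha$ such that $w_\alpha\notin F_\beta$ and $d\big(w_\alpha,g(\beta)\big)<r$ for all $\beta\in V_\alpha$. Cover $K$ by $V_{\alpha_0},\ldots,V_{\alpha_m}$, and put $g'(\beta):=w_{\alpha_i}$ for the least $i$ with $\beta\in V_{\alpha_i}$. Then $g'$ is continuous and within $r$ of $g$, and its graph misses $F$.\hfill$\square$

\section{Preserving $\C$ and avoiding a relation with $F_\sigma$ sections}

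\noindent{\bf Proof of Theorem \ref{indep}.} Let $P,Z,\pi$ be given by Corollary \ref{robust}, and let $Q\subseteq 2^\omega$ be the countable dense set of eventually zero sequences. We define $D\subseteq 2^\omega\times W$ by
$$(\alpha,u,v)\in D\ \Leftrightarrow\ (u\notin Q\wedge\alpha\in P)\vee(u\in Q\wedge v\notin Q).$$
As the rank of $\G$ is at least three, $\Gd$ contains the $F_\sigma$ and the $G_\delta$ sets, so that $D\in\Gd$. Also $D\notin\G$, since $P$ is the preimage of $D$ under $\alpha\mapsto(\alpha,1^\infty,1^\infty)$. As $2^\omega\times W$ is homeomorphic to $2^\omega$, $(*)$ provides a continuous injection $\varphi:2^\omega\times W\rightarrow Y$ with $D=\varphi^{-1}(A)$.\bigskip

\noindent{\bf Claim 1.} {\it For each $y\in Y$, the $F_\sigma$ set $\varphi^{-1}(R_y)$ has meager vertical sections.}\bigskip

Suppose that its section at $\alpha$ is not meager. Being $F_\sigma$, this section has nonempty interior, so it contains $\{u\}\times V$ for some $u\in Q$ and some nonempty clopen $V\subseteq 2^\omega$. For $v\in V$, we then have
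$$v\notin Q\ \Leftrightarrow\ (\alpha,u,v)\in D\ \Leftrightarrow\ \varphi(\alpha,u,v)\in R_y\cap A.$$
Thus $V\setminus Q$ is $F_\sigma$. This contradicts Baire's theorem, since $V\setminus Q$ is comeager in $V$ and has empty interior.\hfill$\diamond$\bigskip

For $g\in\mathcal{C}(2^\omega,W)$, put $\varphi_g(\alpha):=\varphi\big(\alpha,g(\alpha)\big)$. This is injective in $\alpha$ and jointly continuous in $(g,\alpha)$. In particular, the set
$$B:=\big\{(g,\alpha)\in\mathcal{C}(2^\omega,W)\times 2^\omega\mid\exists\beta\neq\alpha~~\big(\varphi_g(\alpha),\varphi_g(\beta)\big)\in R\big\}$$
is analytic.\bigskip

\noindent{\bf Claim 2.} {\it For each $\alpha\in 2^\omega$, the set $\{g\mid(g,\alpha)\in B\}$ is meager.}\bigskip

This set is the union, over the countably many nonempty clopen sets $K$ with $\alpha\notin K$, of the analytic sets
$$B(K):=\big\{g\mid\exists\beta\in K~~\big(\varphi_g(\alpha),\varphi_g(\beta)\big)\in R\big\}.$$
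Fix $K$, and identify $\mathcal{C}(2^\omega,W)$ with $\mathcal{C}(\neg K,W)\times\mathcal{C}(K,W)$. The first coordinate of $g$ determines $y:=\varphi_g(\alpha)$, and then $g\in B(K)$ exactly when the graph of the second coordinate meets $\varphi^{-1}(R_y)$. By Claim 1 and Lemma \ref{graph}, all the vertical sections of $B(K)$ are meager. So $B(K)$ is meager, by the Kuratowski-Ulam theorem.\hfill$\diamond$\bigskip

By Claim 2 and the Kuratowski-Ulam theorem, the analytic set $\{(g,z)\mid(g,\pi(z))\in B\}$ is meager in $\mathcal{C}(2^\omega,W)\times Z$. Hence comeager many $g$ satisfy\smallskip

(1) there is a dense $G_\delta$ set $G\subseteq Z$ such that $(g,\alpha)\notin B$ for all $\alpha\in\pi[G]$.\smallskip

\noindent By Lemma \ref{graph}, comeager many $g$ also satisfy\smallskip

(2) the graph of $g$ misses $2^\omega\times(Q\times 2^\omega)$.\smallskip

\noindent Fix $g$ with both properties, and $G$ as in (1). By (2) and the definition of $D$, we have $\varphi_g^{-1}(A)=P$. The space $\pi[G]$ is analytic, and its Borel subset $P\cap\pi[G]$ is not in $\G(\pi[G])$, by Corollary \ref{robust}. So $(*)$ provides a continuous injection $h:2^\omega\rightarrow\pi[G]$ with $\C=h^{-1}(P)$.

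The map $f:=\varphi_g\circ h$ is a continuous injection, and $\C=f^{-1}(A)$. If $\alpha\neq\beta$, then $h(\alpha)\neq h(\beta)$, and $\big(g,h(\alpha)\big)\notin B$ by (1). Therefore $\big(f(\alpha),f(\beta)\big)\notin R$.\hfill$\square$\bigskip

\noindent{\bf Remark.} The assumption on $R_y$ and $R_y\cap A$ is automatic when the vertical sections of $R$ are countable. Taking $Y:=2^\omega$ and $A:=\C$, we recover Corollary 3.3 in [L1].

\section{Borel equivalence relations with $F_\sigma$ classes}

\noindent{\bf Proof of Theorem \ref{main}.} If $e$ witnesses (b), then $\C$ is the preimage of $E$ under the continuous map $\alpha\mapsto\big(e(0,\alpha),e(1,\alpha)\big)$, so (a) fails.\bigskip

Conversely, assume that (a) fails. Let $\Delta$ be the diagonal of $X$, $Y$ be the analytic space $X^2\setminus\Delta$, and $A:=E\cap Y$. Then $A\notin\G(Y)$. Otherwise $A=S\cap Y$ for some $S\in\G(X^2)$, and $E=S\cup\Delta$ is in $\G(X^2)$ because $\Delta$ is closed. We define a Borel relation $R$ on $Y$ by
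$$(x_0,x_1)~R~(x'_0,x'_1)\ \Leftrightarrow\ \exists\varepsilon,\eta\in 2~~x_\varepsilon~E~x'_\eta.$$
If $y=(x_0,x_1)\in Y$ and $T:=[x_0]_E\cup[x_1]_E$, then
$$R_y=Y\cap\big((T\times X)\cup(X\times T)\big)\qquad\mbox{and}\qquad R_y\cap A=Y\cap\big([x_0]_E^2\cup[x_1]_E^2\big).$$
Both sets are $F_\sigma$ in $Y$, since the $E$-classes are $F_\sigma$. Let $f=(f_0,f_1):2^\omega\rightarrow Y$ be given by Theorem \ref{indep}, and define a continuous map $e:\mathbb{H}\rightarrow X$ by $e(\varepsilon,\alpha):=f_\varepsilon(\alpha)$.

If $\alpha\neq\beta$ and $\varepsilon,\eta\in 2$, then $e(\varepsilon,\alpha)$ and $e(\eta,\beta)$ are not $E$-related, by the definition of $R$. In particular, they are distinct. The points $e(0,\alpha)$ and $e(1,\alpha)$ are distinct because $f(\alpha)\in Y$, and they are $E$-related exactly when $\alpha\in\C$. So $e$ is injective and $\Et=(e\times e)^{-1}(E)$, which is (b).\hfill$\square$

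\section{References}

\noindent [D-SR]\ \ G. Debs and J. Saint Raymond, Borel liftings of Borel sets: some decidable and undecidable statements, {\it Mem. Amer. Math. Soc.} 187, 876 (2007)

\noindent [K]\ \ A. S. Kechris, {\it Classical Descriptive Set Theory}, Springer-Verlag, 1995

\noindent [L1]\ \ D. Lecomte, On the complexity of Borel equivalence relations with some countability property, {\it Trans. Amer. Math. Soc.} 373 (2020), 1845-1883; arXiv:1805.09167

\noindent [L2]\ \ D. Lecomte, On small analytic relations, arXiv:2005.13212

\noindent [L-Z]\ \ D. Lecomte and M. Zelen\'y, Borel chromatic number of closed graphs, arXiv:1406.7544

\noindent [Lo]\ \ A. Louveau, A separation theorem for ${\it\Sigma}^1_1$ sets, {\it Trans. Amer. Math. Soc.} 260 (1980), 363-378

\noindent [Lo-SR]\ \ A. Louveau and J. Saint Raymond, Borel classes and closed games: Wadge-type and Hurewicz-type results, {\it Trans. Amer. Math. Soc.} 304 (1987), 431-467

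\noindent [M]\ \ T. M\'atrai, Covering $\Sx$-generated ideals by $\Px$ sets, {\it Comment. Math. Univ. Carolin.} 48, 2 (2007), 245-268

\noindent [St]\ \ J. R. Steel, Analytic sets and Borel isomorphisms, {\it Fund. Math.} 108 (1980), 83-88

\end{document}
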